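\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\begin{document}

\begin{center}
{\Large\bf Noncommutative Supersymmetry in Any Dimension\\[2mm] and the Hurwitz Problem}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When the momenta obey $[P_a,P_b]=F_{ab}Z$, a supertranslation algebra closes only after new generators are added. We construct such algebras for every dimension $D$, every number $s$ of supercharges and every constant $F\neq0$. We then ask for the least number $m$ of new bosonic generators besides $Z$, assuming that they commute with the momenta and with one another. This number turns out to be controlled by Hurwitz's problem on products of sums of squares. For Lorentzian algebras with $D\geq3$ and $s\leq20$ we find $m=2^{\lceil\log_2(s/2)\rceil}-D+2$. The only exception is the six-dimensional $(2,0)$ algebra, where $m=5$ for degenerate $F$ and $5\leq m\leq10$ otherwise. For two-dimensional $(p,q)$ supersymmetry with $\min(p,q)\leq9$, $m$ is the Hopf--Stiefel number of $p$ and $q$. In eleven dimensions at least 14 new generators are needed, and exactly 55 if they are to form a Lorentz multiplet. We also determine the representations of the resulting algebras.
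\end{abstract}

\section{Introduction}

Supersymmetry and noncommutative geometry meet on the worldvolume of a D-brane in a constant B-field \cite{SW}. A basic feature of such backgrounds, shared by the Landau problem and by quantum mechanics on a noncommutative plane \cite{NP}, is that translations commute only up to a phase. Their generators satisfy
\begin{equation}
[P_a,P_b]=F_{ab}Z, \label{PP}
\end{equation}
with $F$ a constant two-form and $Z$ central. Since the momenta are squares of supercharges, this relation cannot be imposed without changing the rest of the supersymmetry algebra.

The necessary change was found by Abbaspur \cite{A1} for $\N=1$ supersymmetry in two dimensions. His algebra contains a new bosonic generator $T$, appearing in $\{Q_+,Q_-\}$, and two new fermionic generators $O_\pm$. All three are represented by functions of the Grassmann coordinates. He obtained two representations of this algebra, and later interpreted the new generators as gauge transformations in superspace \cite{A2}. Higher dimensions and extended supersymmetry were left open.

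The same question has since been studied in the context of the Maxwell algebra \cite{Max}, where the right side of eq.(\ref{PP}) is an independent tensor. For $D=4$, $\N=1$, Bonanos, Gomis, Kamimura and Lukierski \cite{BGKL} showed that it suffices to add fermionic generators of the type introduced by Green \cite{Green}. Extended versions in four dimensions were obtained by contraction \cite{KL} and by expansion \cite{AILW}. They contain further bosonic generators in $\{Q,Q\}$, for example $\N(\N-1)$ scalars in one of the series of \cite{KL}. Many such algebras, including eleven-dimensional ones with brane charges \cite{BS}, have been organized as quotients of a free Lie superalgebra \cite{GKP}. These works provide examples and a common framework. To our knowledge, they do not determine how many new generators eq.(\ref{PP}) actually forces.

This is the question we take up here. We show that the least number $m$ of new bosonic generators is fixed by a single quartic identity. On the light cone this identity becomes a formula for the product of two sums of squares, so that $m$ is governed by Hurwitz's problem \cite{Sh}. For Lorentzian algebras with $s$ real supercharges and any $F\neq0$ we obtain
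\begin{equation}
m=2^{\lceil\log_2(s/2)\rceil}-(D-2),\qquad D\geq3,\quad s\leq20, \label{main}
\end{equation}
apart from the chiral $(2,0)$ algebra in six dimensions, which needs more. The formula fails at $s=22$. For arbitrary $s$ we bound $m$ from both sides by the length of the shortest such product formula.

That the normed division algebras lie behind super Yang--Mills theory in $D=3,4,6,10$ is well known \cite{div}, and we use this idea. For $s\leq16$ the number (\ref{main}) is the number of scalars in the familiar vector multiplet, so the existence of algebras of that size is to be expected. What is new is that no smaller algebra exists, even for a single $F$ and without Lorentz or R-symmetry. The results in the cases without a vector multiplet are also new.

The paper is arranged as follows. Section 2 fixes the notation and recalls the facts on sums of squares that we need. In section 3 we derive the quartic identity and build the deformed algebra from it. The new generators are counted in section 4, and the spectrum is found in section 5. Section 6 lists the results and the cases that remain open.

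\section{Preliminaries and Notations}

\subsection{Supertranslations and the Light Cone}

Let $V$ and $S$ be real vector spaces of dimensions $D$ and $s$. Let $\Gamma:S\times S\to V$ be a symmetric bilinear map whose values span $V$, and write $\Gamma(\lambda)\equiv\Gamma(\lambda,\lambda)$. The supertranslation algebra $\mathfrak t$ has odd generators $Q_\lambda=\lambda^\alpha Q_\alpha$, even generators $P_v=v^aP_a$, and the single non-vanishing bracket
\begin{equation}
\{Q_\lambda,Q_\mu\}=2P_{\Gamma(\lambda,\mu)}.
\end{equation}
Factors of $i$ are absorbed in the generators, so that all structure constants are real. Repeated indices are summed.

We call $\mathfrak t$ \textit{Lorentzian} if $V$ is Minkowski space, $S$ is a sum of real spinor representations, $\Gamma$ is Lorentz covariant, and $\Gamma(\lambda)$ is a non-zero future-directed causal vector for all $\lambda\neq0$. These are the usual supersymmetry algebras (see Appendix).

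Choose two independent future-directed null vectors $e_\pm$, and let $V_\perp$ be orthogonal to both. The boost in their plane splits $S=S_+\oplus S_-$ into the spaces of weight $\pm\frac12$. For $\lambda=(x,y)\in S_+\oplus S_-$, covariance and positivity give
\begin{equation}
\Gamma(\lambda)=|x|^2e_++|y|^2e_-+2\Gamma^\perp(x,y). \label{LC}
\end{equation}
Here $|x|$ and $|y|$ are Euclidean norms, and $\Gamma^\perp$ is bilinear with values in $V_\perp$. We put $p=\dim S_+$ and $q=\dim S_-$. For $D=2$ this is the $(p,q)$ algebra, with $p,q\geq1$. For $D\geq3$ a rotation exchanges the two null rays, so that $p=q=s/2$.

\subsection{Products of Sums of Squares}

Let $\beta(p,q)$ be the least $n$ for which there are real bilinear forms $b_k,c_k$ on $\R^p\times\R^q$ with
\begin{equation}
|x|^2|y|^2=\sum_{k=1}^n b_k(x,y)\,c_k(x,y). \label{beta}
\end{equation}
This is the bilinear complexity of \cite{HWY}. Hurwitz's problem asks for the least $n$, denoted $p*q$, when $c_k=b_k$.

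In eq.(\ref{beta}) the $b_k$ cannot all vanish unless $x=0$ or $y=0$. A bilinear map $\R^p\times\R^q\to\R^n$ with this property is called nonsingular, and the least $n$ for such a map is denoted $p\#q$. Finally, the Hopf--Stiefel number $p\circ q$ is the least $n$ with $(a+b)^n=0$ in $\mathbb F_2[a,b]/(a^p,b^q)$. In particular $p\circ p=2^{\lceil\log_2p\rceil}$. We shall use the following classical results \cite[Ch.~12]{Sh}:
\begin{eqnarray}
&&p\circ q\ \leq\ p\#q\ \leq\ \beta(p,q)\ \leq\ p*q, \label{chain}\\
&&p*q=p\circ q\quad\text{if }\min(p,q)\leq9, \label{nine}\\
&&p\#q=q\iff p*q=q\iff p\leq\rho(q), \label{HR}\\
&&11\#11\geq17,\qquad16\#16\geq23. \label{imm}
\end{eqnarray}
The first inequality in eq.(\ref{chain}) is Hopf's theorem, and the other two follow from the definitions. In eq.(\ref{HR}), $\rho$ is the Hurwitz--Radon function, $\rho(2^{4a+b}\cdot\text{odd})=8a+2^b$ for $0\leq b\leq3$. Eq.(\ref{imm}) follows because $\R P^{10}$ does not immerse in $\R^{15}$ and $\R P^{15}$ does not immerse in $\R^{21}$ \cite{imm}.

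Two explicit formulas will also be needed. The first is
\begin{equation}
|x|^2|y|^2=|x\bar y|^2,\qquad x,y\in\mathbb K=\R,\C,\mathbb H,\mathbb O. \label{K}
\end{equation}
For the second, take $x,y\in\C^5$ and put $z_{ij}=x_iy_j-x_jy_i$. Lagrange's identity reads $|x|^2|y|^2=|x_i\bar y_i|^2+\sum_{i<j}|z_{ij}|^2$. Together with the Pl\"ucker relation $z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}=0$ it gives
\begin{equation}
|x|^2|y|^2=|x_i\bar y_i|^2+|z_{12}+\bar z_{34}|^2+|z_{13}-\bar z_{24}|^2+|z_{14}+\bar z_{23}|^2+\sum_{j=1}^4|z_{j5}|^2. \label{ten}
\end{equation}
This has 16 real squares, the classical value of $10*10$. In eqs.(\ref{K}), (\ref{ten}) each real bilinear form is either symmetric or skew in $x,y$. Restricting $x$ and $y$ to a common subspace, we get a formula of this kind with $p\circ p$ squares for every $p\leq10$.

\section{Noncommutative Supertranslation Algebras}

\textit{Motivation:}

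In \cite{A1} the deformed algebra is found by inserting noncommuting derivatives into the usual superspace expression for $Q$. Applied to the $(p,q)$ algebra, this recipe gives $\{Q_{+i},Q_{-j}\}\propto\theta_+^i\theta_-^j$, and hence $pq$ new bosonic generators. This is far from the least possible number: for $p=q=8$ we shall need 8 instead of 64. We therefore do not choose a superspace representation, and work with the Jacobi identities directly.

\subsection{The Class of Deformations}

Fix a two-form $F\neq0$ on $V$. By a \textit{deformation} of $\mathfrak t$ we mean a real Lie superalgebra $\mathfrak g$ with an ideal $I=I_0\oplus I_1$ (the new generators) and $\mathfrak g/I=\mathfrak t$, such that:

\smallskip
(i) the even part $I_0$ commutes with all even elements of $\mathfrak g$;

(ii) $[P_v,P_w]=F(v,w)Z$ for a non-zero central element $Z\in I_0$.
\smallskip

\noindent Here $P_v,Q_\lambda$ denote arbitrary linear lifts to $\mathfrak g$. By (i), the bracket in (ii) does not depend on the lifts. We assume no grading by dimension, no Lorentz or R-symmetry, and nothing about the new odd generators. The number to be minimized is $\dim I_0-1$, and we call its minimum $m$.

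Condition (i) holds whenever the new generators are functions of $\theta$, as in \cite{A1}. It also holds for the algebras of \cite{BGKL} and the series of \cite{KL} quoted above, once the Lorentz and R-symmetry generators are dropped and the central charges are set proportional to $Z$. It excludes the non-constant backgrounds of \cite{A2} and the non-commuting tensor charges of \cite{AILW}. Some such condition is needed. Without it one could deform a $(1,1)$ subalgebra alone and give the remaining supercharges a second, commuting set of momenta.

\subsection{A Quartic Identity}

Let $Z,T_1,\ldots,T_n$ be a basis of $I_0$, and write $X_A=(P_a,T_k)$. Then
\begin{equation}
\{Q_\lambda,Q_\mu\}=2G^A(\lambda,\mu)X_A\mod Z,\qquad G^A=(\Gamma^a,B^k),
\end{equation}
for some symmetric bilinear forms $B^k$ on $S$. Put $Q_\lambda^2\equiv\frac12\{Q_\lambda,Q_\lambda\}$. By (i) and (ii),
\begin{equation}
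[Q_\lambda^2,Q_\mu^2]=\Phi_F(\lambda,\mu)\,Z,\qquad\Phi_F(\lambda,\mu)\equiv F\big(\Gamma(\lambda),\Gamma(\mu)\big).
\end{equation}
On the other hand, two applications of the Jacobi identity give
\begin{equation}
[Q_\lambda^2,Q_\mu^2]=\{Q_\lambda,[Q_\lambda,Q_\mu^2]\}=-\{Q_\lambda,[Q_\mu,\{Q_\lambda,Q_\mu\}]\}.
\end{equation}
Let $\varphi$ be a linear functional on $\mathfrak g$ with $\varphi(Z)=1$, and define the bilinear forms $C_A(\lambda,\mu)=\varphi(\{Q_\lambda,[Q_\mu,X_A]\})$. Comparing the last two equations, we find
\begin{equation}
\Phi_F(\lambda,\mu)=-2\,G^A(\lambda,\mu)\,C_A(\lambda,\mu). \label{quartic}
\end{equation}
Since $\Phi_F$ is odd and $G^A$ is even under $\lambda\leftrightarrow\mu$, we may replace each $C_A$ by its skew part.

Let us call a space $U$ of symmetric bilinear forms on $S$ \textit{admissible} for $F$ if it contains the $\Gamma^a$, and $\Phi_F$ is a sum of products $uc$ with $u\in U$ and $c$ bilinear. We have shown that a deformation with $n$ new bosonic generators gives an admissible space of dimension at most $D+n$.

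\subsection{The Complete Algebra}

Conversely, let $U$ be admissible, with basis $G^A=(\Gamma^a,B^k)$, $k=1,\ldots,n$. Choose skew forms $C_A$ obeying eq.(\ref{quartic}), and extend $F_{ab}$ by zero to $F_{AB}$. We introduce $s$ odd generators $O^\alpha$ and define
\begin{eqnarray}
\{Q_\alpha,Q_\beta\}&=&2G^A_{\alpha\beta}X_A,\qquad\qquad[X_A,X_B]=F_{AB}Z,\nonumber\\
{}[Q_\beta,X_A]&=&\big(G^B_{\alpha\beta}F_{BA}+C_{A\alpha\beta}\big)O^\alpha,\qquad\{Q_\alpha,O^\beta\}=\delta_\alpha^\beta Z, \label{alg}
\end{eqnarray}
with all other brackets zero.

These brackets respect the degrees $1,2,3,4$ for $Q,X,O,Z$. There is nothing in degree 5 or higher, so only the $QQX$ and $QQQ$ Jacobi identities have to be checked. The first one is
\begin{equation}
\{Q_\alpha,[Q_\beta,X_A]\}+\{Q_\beta,[Q_\alpha,X_A]\}=2G^B_{\alpha\beta}F_{BA}Z=[\{Q_\alpha,Q_\beta\},X_A],
\end{equation}
which holds because $C_A$ is skew. The second is equivalent to $[Q_\lambda,Q_\lambda^2]=0$ for all $\lambda$, that is, to
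\begin{equation}
F\big(\Gamma(\mu,\lambda),\Gamma(\lambda)\big)+G^A(\lambda,\lambda)\,C_A(\mu,\lambda)=0\quad\text{for all }\lambda,\mu.
\end{equation}
This is just the term of first order in $t$ of eq.(\ref{quartic}), evaluated on the pair $(\lambda,\lambda+t\mu)$. Thus eqs.(\ref{alg}) define a Lie superalgebra. The span of $T_k,O^\alpha,Z$ is an ideal satisfying (i) and (ii). We conclude that, in any signature,
\begin{equation}
D+m=\min\{\dim U:\ U\text{ admissible for }F\}. \label{crit}
\end{equation}

Admissible spaces always exist. Let $b=b^s+b^a$ and $c=c^s+c^a$ be bilinear forms on $S$, split into symmetric and skew parts. Then
\begin{equation}
b(\lambda,\mu)c(\lambda,\mu)-b(\mu,\lambda)c(\mu,\lambda)=2\,(b^sc^a+c^sb^a)(\lambda,\mu). \label{anti}
\end{equation}
Every biquadratic form is a sum of products $bc$, and $\Phi_F$ is odd under $\lambda\leftrightarrow\mu$. So the space of all symmetric forms is admissible.

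\smallskip
\textit{The original algebra:}

Take $p=q=1$, $X_\pm=-P_\pm$, $F_{+-}=2\omega$ and $Z=1$. Take a single $T$, with $B_{+-}=\omega$ and $C_{T-+}=1$. With $O^\pm=O_\mp$, eqs.(\ref{alg}) become the supertranslation part of the algebra of \cite{A1}.

\smallskip
\textit{The fermionic generators:}

In any deformation $[Q_\lambda,P_v]$ lies in $I_1$, and
\begin{equation}
\{Q_\lambda,[Q_\lambda,P_v]\}=F(\Gamma(\lambda),v)\,Z.
\end{equation}
Suppose that $\Gamma(\lambda)\notin\ker F$ for all $\lambda\neq0$. In the Lorentzian case this holds if $\ker F$ contains no non-zero causal vector, for instance if $F$ is non-degenerate. Then no $\lambda\neq0$ is annihilated by the pairing $\varphi(\{Q_\lambda,O\})$ with $O\in I_1$, so that $\dim I_1\geq s$. In this case eqs.(\ref{alg}), with a smallest $U$, minimize the even and odd dimensions at the same time. These dimensions are $D+m+1$ and $2s$.

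\subsection{Truncation, Reduction and Covariance}

The criterion (\ref{crit}) has four immediate consequences.

\smallskip
(a) An admissible space stays admissible when it is restricted to a subspace of $S$.

(b) Let $\Gamma=\pi\circ\Gamma'$ for a projection $\pi:V'\to V$. A space admissible for $\Gamma'$ and $\pi^*F$ is admissible for $\Gamma$ and $F$. The converse holds after the remaining components of $\Gamma'$ are added to it.

(c) If $U_1,U_2$ are admissible for $F_1,F_2$, then $U_1+U_2$ is admissible for $F_1+F_2$.

(d) For a Lorentzian algebra with $D\geq3$, a Lorentz invariant $U$ which is admissible for one $F\neq0$ is admissible for all $F$. Indeed, the forms $F$ for which it is admissible make up an invariant subspace of $\Lambda^2V^*$, and this representation is irreducible over $\R$.
\smallskip

In case (d), complete reducibility allows us to choose $C_A$ linear and covariant in $F$. Taking one copy of $Z$ and $O^\alpha$ for each component of $F$, we then obtain from eqs.(\ref{alg}) a Lorentz covariant Maxwell superalgebra, with $[P_a,P_b]=Z_{ab}$ and the same generators $T_k$.

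\section{The Number of New Generators}

\subsection{Bounds from the Light Cone}

Let $\mathfrak t$ be Lorentzian. The future-directed null vectors span $V$, so we can choose $e_\pm$ with $F(e_+,e_-)\neq0$. Evaluate eq.(\ref{quartic}) on $\lambda=(x,0)$ and $\mu=(0,y)$. By eq.(\ref{LC}) the left side is $F(e_+,e_-)|x|^2|y|^2$, and the two light-cone components of $\Gamma(\lambda,\mu)$ vanish. Hence
\begin{equation}
F(e_+,e_-)\,|x|^2|y|^2=-2\,\Gamma^{\perp i}(x,y)\,C_i(x,y)-2\,B^k(x,y)\,C_k(x,y). \label{restr}
\end{equation}
This is a formula of the type (\ref{beta}) with $D-2+n$ terms. For every $F\neq0$ we therefore have
\begin{equation}
m\ \geq\ \beta(p,q)-(D-2)\ \geq\ p\#q-(D-2)\ \geq\ p\circ q-(D-2). \label{lower}
\end{equation}

To go in the other direction, let $F_0$ be the electric two-form, with $F_0(e_+,e_-)=1$ and kernel $V_\perp$. For a bilinear form $b$ on $S_+\times S_-$, and for $\lambda=(x,y)$, $\mu=(x',y')$, put
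\begin{equation}
b^\pm(\lambda,\mu)=b(x,y')\pm b(x',y).
\end{equation}
The symmetric form $b^+$ is the polarization of the quadratic form $2b(x,y)$ on $S$. Suppose that $|x|^2|y|^2=\sum_k\epsilon_kb_k(x,y)^2$ with real constants $\epsilon_k$. Then
\begin{equation}
\Phi_{F_0}(\lambda,\mu)=|x|^2|y'|^2-|x'|^2|y|^2=\sum_k\epsilon_k\,b_k^+(\lambda,\mu)\,b_k^-(\lambda,\mu). \label{upper}
\end{equation}
Thus any space containing the $\Gamma^a$ and the $b_k^+$ is admissible for $F_0$.

\subsection{Two Dimensions}

\textit{The Lorentzian plane:}

Here every $F$ is a multiple of $F_0$, so eqs.(\ref{lower}), (\ref{upper}) give $p\#q\leq m\leq p*q$. Using eqs.(\ref{nine}), (\ref{ten}), we obtain
\begin{equation}
m=p\circ q\qquad\text{if }\min(p,q)\leq9\ \text{ or }\ p=q=10. \label{two}
\end{equation}
This covers all algebras with at most 20 supercharges, and infinitely many others. By eq.(\ref{HR}) we also have, for all $p\leq q$,
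\begin{equation}
m\geq q,\quad\text{with equality if and only if }p\leq\rho(q).
\end{equation}
The forms $b_k^\pm$ are boost invariant, so the Lorentz generator can be appended to these algebras.

\smallskip
\textit{The Euclidean plane:}

The extended version of the real form used in \cite{A1} has $S=\C^p$, $V=\C$ and $\Gamma(\lambda,\mu)=\lambda_i\mu_i$. Up to a constant, $\Phi_F=\mathrm{Im}\big(\overline{\Gamma(\lambda)}\,\Gamma(\mu)\big)$.

Take $\lambda=x$ and $\mu=e^{i\pi/4}y$ with $x,y\in\R^p$. Then $\Phi_F=|x|^2|y|^2$, while both components of $\Gamma(\lambda,\mu)$ are multiples of $x\cdot y$. Hence $m+1\geq\beta(p,p)$.

For $p\leq10$, take the formula with $p\circ p$ symmetric or skew forms $b_k$ from section 2.2, and extend it to complex arguments. With $h_k=b_k(\bar\lambda,\mu)$ it gives $\Phi_F=2\sum_k\mathrm{Re}\,h_k\,\mathrm{Im}\,h_k$. Each $h_k$ is hermitian or anti-hermitian, so one of its two factors here is symmetric. Therefore
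\begin{equation}
p\circ p-1\ \leq\ m\ \leq\ p\circ p,\qquad p\leq10. \label{eucl}
\end{equation}
The $h_k$ are rotation invariant, so the generator $J$ can be appended as in \cite{A1}.

For $p=1$ the value $m=0$ is impossible. Indeed, eq.(\ref{quartic}) would persist after complexification, where the algebra becomes the $(1,1)$ algebra and the right side of eq.(\ref{restr}) is empty. Together with section 3.3, this shows that the algebra of \cite{A1} has the least possible even and odd dimensions.

\subsection{Up to Twenty Supercharges}

Now let $\mathfrak t$ be Lorentzian with $D\geq3$ and $s=2p\leq20$, and exclude the chiral algebra with $D=6$, $s=16$. In view of eq.(\ref{lower}), eq.(\ref{main}) will follow once we find an admissible space of dimension $p\circ p+2$.

Consider first the minimal algebras in $D'=3,4,6,10$. By eq.(\ref{model}) of the Appendix, the transverse part of $\Gamma(\lambda)$ is $x\bar y\in\mathbb K$. Eqs.(\ref{K}), (\ref{upper}) then show that the span of the $\Gamma^a$ is itself admissible for $F_0$. By (d) it is admissible for all $F$.

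Next let $p\leq8$ and put $D'=p\circ p+2$. As recalled in the Appendix, $\mathfrak t$ is obtained from the minimal algebra in $D'$ dimensions by dimensional reduction, followed if necessary by dropping some spinor summands. By (b) and (a), the $D'$ components of $\Gamma'$ span an admissible space for every $F$.

It remains to treat $p=9,10$, that is, $\N=5$ in $D=4$ and $\N=9,10$ in $D=3$. In the first case $x,y\in\C^5$, the transverse part of $\Gamma(\lambda)$ is $x_i\bar y_i$, and $SL(2,\C)$ acts on each column $(x_i,y_i)^T$. The determinants $z_{ij}$ are therefore Lorentz scalars. Let $U$ be spanned by the four $\Gamma^a$ and the polarized real and imaginary parts of
\begin{equation}
z_{12}+\bar z_{34},\qquad z_{13}-\bar z_{24},\qquad z_{14}+\bar z_{23},\qquad z_{15},\ z_{25},\ z_{35},\ z_{45}.
\end{equation}
By eqs.(\ref{ten}), (\ref{upper}) and (d), this 18-dimensional space is admissible for all $F$. Reduction to $D=3$ gives $\N=10$, and truncation gives $\N=9$. Since $p\circ p+2=18$ in all three cases, eq.(\ref{main}) is proved. Its values are listed below.

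\begin{center}
\begin{tabular}{c|ccccc|cccc|cc}
$D$ & \multicolumn{5}{c|}{3} & \multicolumn{4}{c|}{4} & \multicolumn{2}{c}{5}\\ \hline
$\N$ & 1 & 2 & 3,4 & 5--8 & 9,10 & 1 & 2 & 3,4 & 5 & 1 & 2\\
$m$ & 0 & 1 & 3 & 7 & 15 & 0 & 2 & 6 & 14 & 1 & 5
\end{tabular}

\medskip
\begin{tabular}{c|cc|c|c|c|c}
$D$ & \multicolumn{2}{c|}{6} & 7 & 8 & 9 & 10\\ \hline
$\N$ & (1,0) & (1,1) & 1 & 1 & 1 & 1\\
$m$ & 0 & 4 & 3 & 2 & 1 & 0
\end{tabular}
\end{center}

In each case the minimum is attained with Lorentz scalars $T_k$ whose forms $B^k$ do not depend on $F$. The same numbers are therefore optimal for Maxwell superalgebras satisfying (i) after specialization of $Z_{ab}$. For $D=4$ and $\N=4,5$ they are 6 and 14, against 12 and 20 in the $O(\N)$ covariant series of \cite{KL}.

The range $s\leq20$ cannot be extended. For $D=3$, $\N=11$, eqs.(\ref{imm}), (\ref{lower}) give $m\geq16$, whereas eq.(\ref{main}) would give 15.

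\subsection{The Chiral Algebra in Six Dimensions}

For the $(2,0)$ algebra we have $x,y\in\mathbb H^2$, and the transverse part of $\Gamma(\lambda)$ is $\langle x,y\rangle=x_1\bar y_1+x_2\bar y_2$. Eq.(\ref{lower}) gives $m\geq4$. Suppose that $m=4$ for some $F\neq0$. After a Lorentz transformation we may assume $F(e_+,e_-)\neq0$ in this frame.

By eq.(\ref{restr}), $\langle x,y\rangle$ and the four forms $B^k(x,y)$ cannot all vanish for $x,y\neq0$. For each $x\in S^7$, the map $B(x,\cdot)$ is thus an isomorphism from the four-dimensional space $\{y:\langle x,y\rangle=0\}$ onto $\R^4$. Normalizing the preimage of a fixed non-zero vector, we obtain a unit vector $y(x)$ which depends continuously on $x$ and satisfies $\langle x,y(x)\rangle=0$.

The matrices with rows $x$ and $u\,y(x)$, where $u$ is a unit quaternion, then give a homeomorphism $S^7\times S^3\to Sp(2)$. This is impossible, because $\pi_6(Sp(2))=0$ while $\pi_6(S^3)=\mathbb Z_{12}$ \cite{BoS}. Hence $m\geq5$.

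If $F$ is degenerate, its kernel has dimension at least two and so contains a spacelike vector. Reducing along this vector gives the five-dimensional algebra with 16 supercharges, which has an admissible space of dimension 10. By (b) we get one of dimension 11 for the $(2,0)$ algebra. A non-degenerate $F$ is a sum of two degenerate ones, so (c) applies to it. Therefore
\begin{equation}
m=5\quad\text{if }\det F=0,\qquad\qquad5\leq m\leq10\quad\text{if }\det F\neq0. \label{chiral}
\end{equation}

\subsection{More Supercharges}

\textit{When no new boson is needed:}

For $D\geq3$, eq.(\ref{lower}) shows that $m=0$ requires $s\leq2(D-2)$. By the list of spinor dimensions in the Appendix, this singles out the minimal algebras in $D=3,4,6,10$. For $D=2$ we always have $m\geq1$. So these four are the only Lorentzian algebras in which even one $F\neq0$ can be turned on without a generator like $T$.

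\smallskip
\textit{The growth of $m$:}

Let $D\geq3$, and write $F$ as a sum of at most $D/2$ terms $\xi\wedge\eta$. Each term contributes $g(\lambda,\mu)-g(\mu,\lambda)$ to $\Phi_F$, where $g=\xi(\Gamma(\lambda))\,\eta(\Gamma(\mu))$.

Every covector is a combination of two null covectors. For a null covector $\xi$, eq.(\ref{LC}) in a suitable frame shows that $\xi(\Gamma(\lambda))$ is a multiple of a sum of $p$ squares. Hence $g$ is a sum of at most $4\beta(p,p)$ products of bilinear forms. By eq.(\ref{anti}), each product costs two symmetric forms. Together with eq.(\ref{lower}) this gives, for every $F\neq0$,
\begin{equation}
\beta(p,p)-(D-2)\ \leq\ m\ \leq\ 4D\,\beta(p,p),\qquad p=s/2. \label{growth}
\end{equation}
For $D=2$ the same argument gives $\beta(p,q)\leq m\leq2\beta(p,q)$.

In a fixed dimension $D\geq3$, finding the growth of $m$ with $s$ is thus the same problem as finding that of $\beta(p,p)$. Following the subquadratic bound of Hrube\v s \cite{Hr}, Gaspers \cite[Theorem 35]{Ga} has given formulas (\ref{beta}) with integer coefficients and $p^{\sqrt2+o(1)}$ terms for $q=p$. Consequently $m\leq D\,s^{\sqrt2+o(1)}$.

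\smallskip
\textit{Eleven dimensions:}

For $s=32$ and $D\geq3$, eqs.(\ref{imm}), (\ref{lower}) give $m\geq25-D$. This is 14 for $D=11$, 15 for the type II algebras, and 21 for $\N=8$ in four dimensions.

In $D=11$ we have $x,y\in\R^{16}$ and $\Gamma^{\perp i}=x\gamma^iy$, with $\gamma^i$ the nine real symmetric Dirac matrices of $Spin(9)$. Writing $x,y\in\mathbb O^2$, these nine forms are $\mathrm{Re}(x_1\bar y_1-x_2\bar y_2)$ and the components of $x_1\bar y_2+y_1\bar x_2$. They lie in the span of the 32 real forms in
\begin{equation}
|x|^2|y|^2=|x_1\bar y_1|^2+|x_2\bar y_2|^2+|x_1\bar y_2|^2+|y_1\bar x_2|^2.
\end{equation}
By eq.(\ref{upper}), an electric field therefore has $14\leq m\leq23$.

Now require $U$ to be Lorentz invariant. The symmetric forms decompose as $\mathbf{11}+\mathbf{55}+\mathbf{462}$, corresponding to the momenta, the membrane charges and the five-brane charges. Since $m>0$, at least 55 new generators are needed. In the Appendix we show that
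\begin{equation}
|x|^2|y|^2=\tfrac14(x\cdot y)^2+\tfrac34\sum_i(x\gamma^iy)^2+\tfrac14\sum_{i<j}(x\gamma^{ij}y)^2, \label{spin9}
\end{equation}
and that the forms $b^+$ built from these bilinears lie in $\mathbf{11}+\mathbf{55}$. By eq.(\ref{upper}) and (d), this space is admissible for every $F$. The covariant minimum is thus exactly 55. The membrane charges suffice, and no five-brane charge is needed.

\section{Spectrum of the Deformed Algebras}

We consider complex representations of the algebra (\ref{alg}) in which $Z$ acts as a number $z\neq0$. The argument is a simple instance of the general theory of nilpotent Lie superalgebras \cite{nil}, and we give it directly.

\subsection{The Bosonic Subalgebra}

Let $\mathfrak b$ be the span of $P_a,T_k,Z$, and let $F$ have rank $2r$. Complex combinations of the momenta form $r$ oscillators with $[a_i,a_j^\dagger]=\delta_{ij}$. The momenta along $\ker F$ and the $T_k$ are central in $\mathfrak b$, and act as numbers in an irreducible representation $\mathcal H$. If every state is annihilated by some power of each $a_i$, then $\mathcal H$ is the Fock space of Landau levels $|n_1,\ldots,n_r\rangle$.

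No relation between momenta and coordinates is needed here or below. One may equally take $\mathcal H$ to represent the noncommutative phase space away from the critical value of the field assumed in \cite{A1}.

\subsection{The Full Superalgebra}

Given any representation $\mathcal H$ of $\mathfrak b$, let $O^\alpha$ act on it as zero, and induce up to $\mathfrak g$. The resulting space is
\begin{equation}
\mathcal L(\mathcal H)=\bigoplus_{\alpha_1<\cdots<\alpha_k}Q_{\alpha_1}\cdots Q_{\alpha_k}\mathcal H\ \cong\ \Lambda S\otimes\mathcal H. \label{L}
\end{equation}
On it $O^\alpha$ acts as $z\partial^\alpha$, where $\partial^\alpha$ is the Grassmann derivative with respect to the generator $\zeta_\alpha$ of $\Lambda S$. In particular, the states annihilated by all $O^\alpha$ are exactly those of $\mathcal H$.

Conversely, let $\mathcal M$ be any representation with $Z=z$, and let $\mathcal H$ be the common kernel of the $O^\alpha$ in it. This is a representation of $\mathfrak b$, so there is a natural map $\mathcal L(\mathcal H)\to\mathcal M$. The $O^\alpha$ anticommute, so they have a common null vector in every non-zero space on which they act. The kernel of our map meets $\mathcal H$ only in zero, and hence vanishes.

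If the map were not onto, the same remark applied to the quotient would give a state $\psi$ outside the image with all $O^\alpha\psi=zf^\alpha$ inside it. Then $\partial^\beta f^\alpha=-\partial^\alpha f^\beta$, and so
\begin{equation}
\partial^\beta(\zeta_\alpha f^\alpha)=(1+\nu)f^\beta,\qquad\nu\equiv\zeta_\alpha\partial^\alpha.
\end{equation}
The state $f=\nu^{-1}\zeta_\alpha f^\alpha$ thus lies in the image and satisfies $O^\beta(\psi-f)=0$. This puts $\psi-f$ in $\mathcal H$, and $\psi$ in the image, which is a contradiction.

Every representation is therefore of the form (\ref{L}), for a unique $\mathcal H$. Applying this to subrepresentations, we see that $\mathcal L(\mathcal H)$ is irreducible exactly when $\mathcal H$ is. Each Landau level gives rise to $2^s$ states. For $s=2$ we recover the fundamental representation of \cite{A1}. We also learn that it is the only irreducible one built on the Fock space, up to parity and a constant shift of $T$.

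\smallskip
\textit{The adjoint action:}

From eqs.(\ref{alg}) one finds $[Q_\beta,C_{k\gamma\delta}O^\gamma O^\delta]=-2Z\,C_{k\alpha\beta}O^\alpha$. The operators
\begin{equation}
ZT_k+\tfrac12C_{k\alpha\beta}O^\alpha O^\beta
\end{equation}
are thus central. In an irreducible representation all new generators are therefore functions of $\theta^\alpha\equiv O^\alpha/z$. The operator superfields, namely the polynomials in $P_a$ and $\theta^\alpha$, are preserved by brackets with $\mathfrak g$ and annihilated by brackets with $I$. They see only the undeformed algebra, as was observed for $\N=1$ in \cite{A1}.

The indefinite norm met in \cite{A1} is also unavoidable. With a positive norm and $O^\alpha$ hermitian up to a phase, $(O^\alpha)^2=0$ would force $O^\alpha=0$, and hence $z=0$.

\section{Conclusion}

Our results are the following.

\smallskip
$1)$ Every supertranslation algebra has deformations with $[P_a,P_b]=F_{ab}Z$, for every $F$. They are given by eqs.(\ref{alg}), and the least number $m$ of new bosonic generators is fixed by the quartic identity (\ref{quartic}).

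$2)$ For Lorentzian algebras with at most 20 supercharges, $m=p\circ q-(D-2)$ for all $F\neq0$, except for the six-dimensional $(2,0)$ algebra. In two dimensions the formula also holds whenever $\min(p,q)\leq9$.

$3)$ The $(2,0)$ algebra exceeds this value for a topological reason, and has $m=5$ for degenerate $F$.

$4)$ For any number of supercharges, $m$ is bounded from both sides by the bilinear complexity of a product of sums of squares, as in eq.(\ref{growth}). It vanishes only for the minimal algebras in $D=3,4,6,10$.

$5)$ In eleven dimensions $m\geq14$, and the Lorentz covariant minimum is attained by the 55 membrane charges.

$6)$ The representations of the algebras (\ref{alg}) with $z\neq0$ correspond one-to-one to those of their bosonic subalgebras.
\smallskip

Some values remain undetermined. For the $(2,0)$ algebra with non-degenerate $F$ we have only the range (\ref{chiral}). On the Euclidean plane, eq.(\ref{eucl}) leaves a gap of one for $2\leq p\leq10$. For $D\geq3$ and $s>20$ we have bounds but no exact value of $m$. By eq.(\ref{growth}), a general formula there would also determine the growth of $\beta(p,p)$.

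\section*{Appendix: Spinors in Minkowski Space}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We recall some standard facts \cite{De,div}. For $D=3,\ldots,11$ the irreducible real spinor representations have dimensions
\begin{equation}
2,\ 4,\ 8,\ 8,\ 16,\ 16,\ 16,\ 16,\ 32,
\end{equation}
and the dimension is multiplied by 16 under $D\to D+8$. There are two such representations for $D\equiv2$ mod 4, and one otherwise. Up to isomorphism, a Lorentzian algebra is determined by the number of summands of each type in $S$.

Projecting $\Gamma$ along spacelike directions gives a Lorentzian algebra in a lower dimension with the same $s$. In this way the minimal ten-dimensional algebra gives the $(1,1)$ algebra in six dimensions. It follows that an algebra with $D\geq3$ and $s=2p\leq16$, other than $(2,0)$ or its mirror image, is a truncation of a reduction of the minimal algebra in dimension $p\circ p+2$.

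For $D=3,4,6,10$, $V$ is the space of hermitian $2\times2$ matrices over $\mathbb K=\R,\C,\mathbb H,\mathbb O$. The algebra with $\N$ summands of the same type has $x,y\in\mathbb K^\N$ and
\begin{equation}
\Gamma(\lambda)=\begin{pmatrix}|x|^2&x_i\bar y_i\\ y_i\bar x_i&|y|^2\end{pmatrix}. \label{model}
\end{equation}

For $D=11$ the symmetric forms on $S$ decompose as $V\oplus\Lambda^2V\oplus\Lambda^5V$. Those of boost weight zero are the forms $b^+$. Under $Spin(9)$ they decompose as $\mathbf1+\mathbf9+\mathbf{36}+\mathbf{84}+\mathbf{126}$, spanned by $x\gamma^{i_1\ldots i_k}y$ with $k=0,\ldots,4$. The weight zero part of $V$ is $\mathbf9$, and that of $\Lambda^2V$ is $\mathbf1+\mathbf{36}$. So the forms in eq.(\ref{spin9}) belong to $V\oplus\Lambda^2V$.

To prove eq.(\ref{spin9}), note that $Spin(9)$ is transitive on $S^{15}$. We may therefore take $|x|=1$ and $\gamma^9x=x$. Write $y=\alpha x+y_7+y_8$, where $y_7\perp x$ has $\gamma^9=+1$ and $y_8$ has $\gamma^9=-1$.

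The eight vectors $\gamma^ix=\gamma^{i9}x$, $i\leq8$, form an orthonormal basis of the $-1$ eigenspace. The 28 unit vectors $\gamma^{ij}x$, $i<j\leq8$, lie in the seven-dimensional space of $y_7$. The sum of their squared projections on $y_7$ is invariant under the stabilizer $Spin(7)$ of $x$, which acts irreducibly on that space. It therefore equals $\frac{28}{7}|y_7|^2$. Hence
\begin{equation}
(x\cdot y)^2=\alpha^2,\qquad\sum_i(x\gamma^iy)^2=\alpha^2+|y_8|^2,\qquad\sum_{i<j}(x\gamma^{ij}y)^2=4|y_7|^2+|y_8|^2.
\end{equation}
With the coefficients $\frac14,\frac34,\frac14$ these add up to $|y|^2$, as required.

\end{document}
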